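\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\overline{\mathbb Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\f}{{\boldsymbol f}}
\newcommand{\g}{{\boldsymbol g}}
\newcommand{\F}{{\boldsymbol F}}
\newcommand{\X}{{\boldsymbol X}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
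\newcommand{\bP}{{\boldsymbol P}}
\newcommand{\bU}{{\boldsymbol U}}
\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\bbeta}{{\boldsymbol\beta}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\btau}{{\boldsymbol\tau}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}

\title[Short proofs of lifting and purity]{Mahler's method in several variables: short proofs of the lifting and purity theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems obtained by Adamczewski and Faverjon in 2018 for linear Mahler systems in several variables. The lifting theorem says that homogeneous relations between values come from relations between functions. The purity theorem says that values attached to independent transformations satisfy no mixed relations. We do not need the systems to be regular singular.

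The transcendence argument reduces to one dimension count followed by Liouville's inequality. The vanishing theorem is required for polynomials only, and is proved by comparing the two largest terms of a vanishing sum. We use no gauge transforms, relation matrices or $p$-adic analysis, and neither the Subspace Theorem nor Szemer\'edi's theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A polynomial identity between power series with algebraic coefficients yields relations between their values at algebraic points. The purpose of Mahler's method \cite{Ma30} is to show that, for solutions of certain functional equations, the values satisfy no other relations. In several variables, this was achieved for regular singular systems by the lifting and purity theorems of Adamczewski and Faverjon \cite{AF18}. We prove both theorems here by a much shorter route.

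\subsection{Mahler systems and admissible pairs}

An $n\times n$ matrix $T=(t_{i,j})$ with entries in $\N=\{0,1,\ldots\}$ defines the monomial map
$$
\z=(z_1,\ldots,z_n)\longmapsto T\z=\bigl(z_1^{t_{i,1}}\cdots z_n^{t_{i,n}}\bigr)_{1\le i\le n}\,.
$$
Let $\Q\{\z\}$ be the ring of convergent power series with coefficients in $\Q\subset\C$. We consider column vectors $\f=(f_1,\ldots,f_m)^{\top}\in\Q\{\z\}^m$ satisfying a \emph{Mahler system}
\begin{equation}\label{eq:system}
\f(\z)=A(\z)\f(T\z),\qquad A(\z)\in{\rm GL}_m(\Q(\z))\,.
\end{equation}
A point $\balpha\in(\Q^\star)^n$ is \emph{regular} if $A$ is defined and invertible at $T^k\balpha$ for every $k\ge0$. The main theorems of \cite{AF18} are written with $A^{-1}$ in place of $A$, which gives the same regular points.

\begin{defi}\label{def:adm}
The pair $(T,\balpha)$ is \emph{admissible} if, for some $\rho>1$ and $c>0$:
\begin{itemize}
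\item[(a)] $\Vert T^k\Vert=O(\rho^k)$;
\item[(b)] $\log\Vert T^k\balpha\Vert\le-c\rho^k$ for all large $k$;
\item[(c)] no non-zero element of $\C\{\z\}$ vanishes at $T^k\balpha$ for all large $k$.
\end{itemize}
\end{defi}

We shall use (c) for polynomials only. Iteration of \eqref{eq:system} gives
$$
\f(\z)=A_k(\z)\f(T^k\z),\qquad A_k(\z):=A(\z)A(T\z)\cdots A(T^{k-1}\z)\,.
$$
This identity continues $\f$ to a regular point $\balpha$ whose orbit approaches the origin: we have $\f(\balpha)=A_k(\balpha)\f(T^k\balpha)$ as soon as $T^k\balpha$ is small enough.

\subsection{Previous results}

\subsubsection{The case $n=1$}
Ku.~Nishioka \cite{Ni90} proved that the functions and their values at a regular point have the same transcendence degree. The lifting theorem was deduced from this by Philippon \cite{Ph15} and by Adamczewski and Faverjon \cite{AF17}. The last two authors later gave a direct proof \cite{AF22}.

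\subsubsection{The case $n\ge2$}
The proof in \cite{AF18} builds on work of Kubota \cite{Ku77} and of Loxton and van der Poorten \cite{LvdP82}. It uses a gauge transform to describe $A_k(\balpha)$ by exponential polynomials, whence the restriction to regular singular systems. It also needs a vanishing theorem for power series, in the tradition of Masser \cite{Mas82}. That theorem is obtained from Ramsey theory and from a consequence of the Subspace Theorem due to Corvaja and Zannier \cite{CZ05}.

In \cite{AF20}, Adamczewski and Faverjon reached arbitrary systems by means of \emph{relation matrices}. Their lifted relations have algebraic functions as coefficients, unless $\Q(\z)$ is algebraically closed in $\Q(\z,\f(\z))$. Brechler \cite{Br26} proved that this condition always holds, using complex and $p$-adic meromorphic continuation and a rationality criterion of Bell, Chen, Nguyen and Zannier.

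Recently Nishioka, Tanaka and Tanuma \cite{NTT} simplified parts of this theory. For a single transformation, they work with a vanishing theorem for polynomials, which they prove without Baker's theorem or the Subspace Theorem. They also treat several transformations, with an elementary vanishing theorem for $q_i$-Mahler functions. We know their preprint only through extracts of its introduction, so the comparison of methods below is made with \cite{AF18,AF20,AF22,Br26}.

\section{Main results}

The next two statements are Theorems 2.1 and 2.4 of \cite{AF18}, with the regular singularity hypothesis removed. In this generality they are due to \cite{AF20} and \cite{Br26}. Our contribution is their proof.

\begin{thm}[Lifting]\label{thm:lifting}
Let $\f\in\Q\{\z\}^m$ satisfy \eqref{eq:system}, and let $\balpha$ be a regular point such that $(T,\balpha)$ is admissible. If $P\in\Q[X_1,\ldots,X_m]$ is homogeneous and $P(\f(\balpha))=0$, then there is $Q\in\Q[\z,\X]$, homogeneous in $\X=(X_1,\ldots,X_m)$, with
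$$
Q(\z,\f(\z))=0\qquad\text{and}\qquad Q(\balpha,\X)=P(\X)\,.
$$
\end{thm}

Now consider $r$ systems in disjoint sets of variables $\z_i=(z_{i,1},\ldots,z_{i,n_i})$:
\begin{equation}\label{eq:systems}
\f_i(\z_i)=A_i(\z_i)\f_i(T_i\z_i),\qquad \f_i\in\Q\{\z_i\}^{m_i},\quad A_i\in{\rm GL}_{m_i}(\Q(\z_i))\,.
\end{equation}
For a finite family $\mathcal E$ of complex numbers, $\Alg_{\Q}(\mathcal E)$ is the ideal of polynomials over $\Q$ that vanish at $\mathcal E$, with one indeterminate for each member. For a subfamily $\mathcal E_i$, the ideal generated by $\Alg_{\Q}(\mathcal E_i)$ in the same ring is written $\Alg_{\Q}(\mathcal E_i\mid\mathcal E)$. The spectral radius of $T$ is $\rho(T)$.

\begin{thm}[Purity]\label{thm:purity}
For $1\le i\le r$, let $\balpha_i$ be a regular point of the $i$-th system \eqref{eq:systems} such that $(T_i,\balpha_i)$ is admissible. Assume that $\log\rho(T_i)/\log\rho(T_j)\notin\mathbb Q$ for $i\ne j$. Let $\mathcal E_i$ be a subfamily of the coordinates of $\f_i(\balpha_i)$, and let $\mathcal E=(\mathcal E_1,\ldots,\mathcal E_r)$. Then
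$$
\Alg_{\Q}(\mathcal E)=\sum_{i=1}^r\Alg_{\Q}(\mathcal E_i\mid\mathcal E)\,.
$$
\end{thm}

The main simplification concerns the auxiliary function. A relation between values makes a linear form $\Lambda(\bt,\z)=\sum t_jg_j(\z)$ vanish along a sequence of algebraic points. In \cite{LvdP82,AF18,AF20,AF22}, one constructs a small combination $\sum P_j\Lambda^j$, and then divides it by a power of $\Lambda$ to ensure that $P_0\ne0$. Controlling this division is what calls for the index of \cite{LvdP82}, the valuations of \cite{AF18} and the relation matrices of \cite{AF20,AF22}. We work modulo $\Lambda$ instead, and no division occurs. It is enough to know that multiplication by $\Lambda$ is injective.

The paper is arranged as follows. Section~\ref{sec:adm} contains two elementary lemmas. Section~\ref{sec:van} proves the vanishing theorem, which is needed only for Theorem~\ref{thm:purity}. A general result on families of systems is stated in Section~\ref{sec:fam} and proved in Section~\ref{sec:proof}. The two main theorems are deduced in Section~\ref{sec:final}. No result from the literature on Mahler's method is assumed. Beyond basic facts on heights, fields and complex varieties, we quote two classical theorems on coverings, stated in Section~\ref{sec:reg}.

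\subsubsection*{Notation}
We write $\Vert\cdot\Vert$ for the maximum norm and for the associated operator norm, so that $\Vert T\Vert$ is the largest row sum of $T$. The usual product of $T$ with a column vector is $T(\x)$. Exponents are row vectors, so that $(T\z)^{\bmu}=\z^{\bmu T}$. We put $\Log\y=(\log|y_i|)_i$; thus $\Log(T\y)=T(\Log\y)$. The order $\ord g$ of a power series is the least total degree of its monomials, and the order of a vector is the least order of its entries.

The absolute logarithmic Weil height of a tuple or matrix $\x$ of algebraic numbers is $h(\x):=h(1:\x)$; see \cite[Chapter 1]{BG}. If $R$ is a fixed polynomial over $\Q$, of degree at most $\delta$ in $\x$ and $D$ in $\y$, then
\begin{equation}\label{eq:height}
h(R(\x,\y))\le\delta h(\x)+Dh(\y)+O(1)\,.
\end{equation}
For $\xi\ne0$ in a number field $\K\subset\C$, Liouville's inequality reads
\begin{equation}\label{eq:liouville}
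\bigl|\log|\xi|\bigr|\le[\K:\mathbb Q]\,h(\xi)\,.
\end{equation}

\section{Consequences of the admissibility conditions}\label{sec:adm}

Condition (b) gives $c\rho^k\le\Vert T^k\Vert\,\Vert\Log\balpha\Vert$ for large $k$. Together with (a), this shows that $\rho=\rho(T)$. Condition (c) shows that the orbit of $\balpha$ is Zariski dense. Note that removing finitely many points from a Zariski dense subset of $\C^n$ leaves it Zariski dense.

We call $T$ \emph{non-degenerate} if none of its eigenvalues is zero or a root of unity. This means that $T^j-T^k$ is non-singular for $j\ne k$. Equivalently, for each non-zero $\bmu\in\Z^n$, the vectors $\bmu T^k$, $k\ge0$, are pairwise distinct.

\begin{lem}\label{lem:orbit}
Assume that the orbit of $\balpha\in(\C^\star)^n$ under $T$ is Zariski dense. Then $T$ is non-degenerate, and $\{T^{a+je}\balpha:j\ge0\}$ is Zariski dense for all integers $a\ge0$ and $e\ge1$.
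\end{lem}

\begin{proof}
If two of the vectors $\bmu T^k$ coincide, then $\z^{\bmu}$ takes finitely many values on the orbit, so $\bmu=0$. Next, if a polynomial $R$ vanishes at all the points $T^{a+je}\balpha$, then $\prod_{0\le i<e}R(T^i\z)$ vanishes at $T^k\balpha$ for all $k\ge a$. This product is therefore zero. As $T$ is non-singular, $R=0$.
\end{proof}

The next lemma is standard in one variable. For its first part in several variables, see also \cite{Br26}.

\begin{lem}\label{lem:arith}
Let $\f$ satisfy \eqref{eq:system} with $T$ non-singular, and let $\balpha$ be a regular point with $\inf_k\Vert T^k\balpha\Vert=0$. Then the coefficients of $\f$ lie in a number field, and
$$
h(T^k\balpha)+h(A_k(\balpha))=O(\Vert T^k\Vert)\,.
$$
\end{lem}

\begin{proof}
The row sums of $T^k$ are positive. If one of them equals $1$, then some coordinate of $T^k\balpha$ is a coordinate of $\balpha$. Hence, for some $e\ge1$, all row sums of $T^e$ are at least $2$.

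Let $q$ be a common denominator of the entries of $A_e$. Any non-zero solution $\g\in\Q[[\z]]^m$ of \eqref{eq:system} satisfies
$$
\ord q+\ord\g\ge\ord\g(T^e\z)\ge2\ord\g\,,
$$
so that $\ord\g\le\ord q$. Let $\K$ be a number field containing the coefficients of $A$ and the coefficients of $\f$ of degree at most $\ord q$. For $\gamma\in{\rm Gal}(\Q/\K)$, the solution $\f^\gamma-\f$ has order greater than $\ord q$, hence is zero. Thus $\f\in\K[[\z]]^m$.

By the bounds on row sums, $\Vert T^j\Vert$ is non-decreasing and $\Vert T^{j+e}\Vert\ge2\Vert T^j\Vert$. So $\sum_{j\le k}\Vert T^j\Vert\le2e\Vert T^k\Vert$. We have $h(T^j\balpha)\le\Vert T^j\Vert h(\balpha)$, whence $h(A(T^j\balpha))=O(\Vert T^j\Vert)$ and
$$
h(A_k(\balpha))\le\sum_{j<k}\bigl(h(A(T^j\balpha))+\log m\bigr)=O(\Vert T^k\Vert)\,.
$$
This proves the lemma.
\end{proof}

\section{A vanishing theorem for polynomials}\label{sec:van}

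From now on, we set $N=n_1+\cdots+n_r$, $G=(\C^\star)^N$, $\z=(\z_1,\ldots,\z_r)$ and $\balpha=(\balpha_1,\ldots,\balpha_r)$. For $\bk\in\N^r$, we put $T_{\bk}=\diag(T_1^{k_1},\ldots,T_r^{k_r})$.

\begin{thm}\label{thm:van}
Assume that the orbit of each $\balpha_i\in(\C^\star)^{n_i}$ under $T_i$ is Zariski dense. Let $\Theta=(\theta_1,\ldots,\theta_r)$ be a vector of positive real numbers with $\theta_i/\theta_j\notin\mathbb Q$ for $i\ne j$, and put $\bk_l=(\lfloor l\theta_1\rfloor,\ldots,\lfloor l\theta_r\rfloor)$. Then the points $T_{\bk_l}\balpha$, $l\in\N$, are Zariski dense in $G$.
\end{thm}

We borrow from \cite[Lemma 4.4]{AF18} the idea of making a minimal object invariant under a matrix $T_{\be}$ whose blocks have disjoint spectra. There it is applied to linear subspaces, after a reduction based on \cite{CZ05}. The following lemma lets us apply it directly to subvarieties. The comparison of largest terms in its proof is familiar from the study of logarithmic limit sets \cite{Be71}.

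\begin{lem}\label{lem:log}
Let $S$ be a non-degenerate $N\times N$ matrix with entries in $\N$, and let $Y\subsetneq G$ be an irreducible closed subvariety with $SY\subset Y$. Then $\Log Y$ does not span $\R^N$.
\end{lem}

\begin{proof}
Take a non-zero polynomial $\sum_{\bmu\in I}c_{\bmu}\z^{\bmu}$ vanishing on $Y$, with all $c_{\bmu}\ne0$. For $\y\in Y$ and $j\ge0$, we have $\sum c_{\bmu}\y^{\bmu S^j}=0$. The moduli of the two largest terms of this sum differ by a factor at most $|I|$. Hence
\begin{equation}\label{eq:twoterms}
\min_{\bmu,\bnu\in I,\ \bmu\ne\bnu}\bigl|\langle(\bmu-\bnu)S^j,\Log\y\rangle\bigr|=O(1)\qquad(j\to\infty)\,.
\end{equation}
For $\bmu\ne\bnu$, the integer vectors $(\bmu-\bnu)S^j$ are pairwise distinct, so their norms tend to infinity. Along a common subsequence, their directions converge to unit vectors $\bu_{\bmu,\bnu}$. Then \eqref{eq:twoterms} gives
$$
\prod_{\bmu\ne\bnu}\langle\bu_{\bmu,\bnu},\Log\y\rangle=0\qquad\text{for all }\y\in Y\,.
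$$
The factors are real analytic on the smooth locus of $Y$. This locus is a connected manifold, dense in $Y$ for the usual topology. So one factor vanishes identically on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van}]
By Lemma~\ref{lem:orbit}, the $T_i$ are non-degenerate. Let $\xi$ and $\eta$ be eigenvalues of $T_i$ and $T_j$, with $i\ne j$. The group $\{(u,v)\in\Z^2:\xi^u=\eta^v\}$ has rank at most one, since $\xi$ is not a root of unity. It thus lies on a rational line, and the distance from $p(\theta_i,\theta_j)$ to that line tends to infinity with $p$. Hence there is an integer $p_0\ge1$ with the following property.
\begin{itemize}
\item[$(*)$] If $p\ge p_0$, $\be\in\Z^r$ and $\Vert\be-p\Theta\Vert\le1$, then all $e_i$ are positive and the matrices $T_1^{e_1},\ldots,T_r^{e_r}$ have pairwise disjoint spectra.
\end{itemize}

Call a Zariski closed set $Y\subset G$ \emph{large} if $\mathcal L(Y)=\{l:T_{\bk_l}\balpha\in Y\}$ has positive upper density. If the theorem fails, some $Y\ne G$ is large, and by Noetherianity we may take it minimal. Upper density being subadditive, $Y$ is irreducible. Write $\mathcal L=\mathcal L(Y)$, and let $\varepsilon$ be its upper density.

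For some $p\ge p_0$, the set of $l\in\mathcal L$ with $l+p\in\mathcal L$ has positive upper density. Otherwise the translates $\mathcal L+jp_0$ would meet pairwise in sets of density zero, and the union of $J$ of them would have upper density $J\varepsilon$, for every $J$. Now $\Vert\bk_{l+p}-\bk_l-p\Theta\Vert\le1$, so $\bk_{l+p}-\bk_l$ takes finitely many values. For one of them, say $\be$, the set $\{\y\in Y:T_{\be}\y\in Y\}$ is therefore large. By minimality, $T_{\be}Y\subset Y$.

The real span $W$ of $\Log Y$ is stable under the matrix $T_{\be}$. By $(*)$ and the Chinese remainder theorem, the projections of $\R^N$ onto the blocks $\R^{n_i}$ are polynomials in $T_{\be}$. Hence $W$ is the direct sum of its projections.

Fix $l\in\mathcal L$. The projection of $Y$ to $(\C^\star)^{n_i}$ contains the points $T_i^{k_{l,i}+je_i}\balpha_i$, $j\ge0$, so it is Zariski dense by Lemma~\ref{lem:orbit}. Being constructible, it contains a non-empty open set, and its image under $\Log$ spans $\R^{n_i}$. Thus $W=\R^N$, which contradicts Lemma~\ref{lem:log}.
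\end{proof}

\section{Families of Mahler systems}\label{sec:fam}

As in \cite{AF18}, both main theorems come from one axiomatic statement. Its hypotheses are implied by those of \cite[Theorem 5.2]{AF18}, so that theorem is recovered as well.

\begin{thm}\label{thm:fam}
For $1\le i\le r$, let $\balpha_i$ be a regular point of the $i$-th system \eqref{eq:systems}. Assume that there are vectors $\bk_l\in\N^r$ and positive real numbers $\lambda_l\to\infty$ such that, with $\bbeta_l:=T_{\bk_l}\balpha$:
\begin{itemize}
\item[{\rm(A)}] $\Vert T_{\bk_l}\Vert=O(\lambda_l)$;
\item[{\rm(B)}] $\log\Vert\bbeta_l\Vert\le-\lambda_l$ for all large $l$;
\item[{\rm(C)}] the points $\bbeta_l$ are Zariski dense.
\end{itemize}
Let $d_1,\ldots,d_r\in\N$, and form the Kronecker product
$$
\F(\z)=\f_1(\z_1)^{\otimes d_1}\otimes\cdots\otimes\f_r(\z_r)^{\otimes d_r}\,.
$$
Then the following hold.
\begin{itemize}
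\item[{\rm(i)}] For every row vector $\btau$ over $\Q$ with $\btau\F(\balpha)=0$, there is a row vector $\widetilde\btau(\z)$ over $\Q[\z]$ with $\widetilde\btau(\z)\F(\z)=0$ and $\widetilde\btau(\balpha)=\btau$.
\item[{\rm(ii)}] The rank over $\Q$ of the coordinates of $\F(\balpha)$ equals the rank over $\Q(\z)$ of the coordinates of $\F(\z)$.
\end{itemize}
\end{thm}

The coordinates of $\F$ are the monomials of degree $d_i$ in $\f_i$ for each $i$, listed with repetitions. So (i) says that every multihomogeneous relation between the values lifts to one of the same multidegree between the functions.

\section{Proof of Theorem \ref{thm:fam}}\label{sec:proof}

\subsection{Linear relations of small height}

The whole transcendence argument is contained in the next proposition, which involves no functional equation. It is close in spirit to the results of \cite{CZ05} on $S$-unit points. Treating the coefficients of the relation as new variables, and counting modulo the equations they satisfy, are ideas taken from \cite{LvdP82,AF18}.

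\begin{prop}\label{prop:key}
Let $\K\subset\C$ be a number field and $K=\K(z_1,\ldots,z_N)$. Let $\g=(g_1,\ldots,g_s)^\top\in\K\{\z\}^s$ have $K$-linearly independent coordinates, and assume that $K$ is algebraically closed in $L=K(g_1,\ldots,g_s)$. For $l\in\N$, let $\bbeta_l\in\K^N$ lie in the domain of convergence of $\g$, and let $\bt_l\in\K^s$ be a non-zero row vector. Suppose that, for some positive real numbers $\lambda_l\to\infty$,
$$
\bt_l\,\g(\bbeta_l)=0,\qquad\Vert\bbeta_l\Vert\le e^{-\lambda_l},\qquad h(\bbeta_l)+h(\bt_l)=O(\lambda_l)\,.
$$
Then the points $\bbeta_l$ are not Zariski dense.
\end{prop}

\begin{proof}
Suppose that they are. Fix $\kappa\ge1$ such that $[\K:\mathbb Q](h(\bbeta_l)+h(\bt_l))\le\kappa\lambda_l$ for all $l$, and fix an integer $c>\kappa$.

\smallskip\noindent\emph{A field of sequences.}
The sets $\{l\ge l_0:R(\bbeta_l)\ne0\}$, for $l_0\in\N$ and $0\ne R\in\K[\z]$, have the finite intersection property. Choose an ultrafilter containing them. We say that a property holds for \emph{almost all} $l$ if it holds on a member of this ultrafilter; such a set is infinite. Sequences in $\K$, taken modulo equality for almost all $l$, form a field $\Omega$. The map $R\mapsto(R(\bbeta_l))_l$ embeds $\K[\z]$, and hence $K$, into $\Omega$. The sequence $(\bt_l)$ defines a non-zero vector $\bt=(t_1,\ldots,t_s)\in\Omega^s$.

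Let $V_D\subset\Omega$ be the $K$-span of the monomials in $\bt$ of degree at most $D$. Since $1\le\dim V_D\le(D+1)^s$, the inequality $\dim V_{D-1}\le(1-c^{-N})\dim V_D$ cannot hold for all $D\ge1$. So we can fix $D$ such that $a=\dim V_{D-1}$ and $b=\dim V_D$ satisfy
\begin{equation}\label{eq:ab}
b>c^N(b-a)\,.
\end{equation}
Let $\bu(\bt)$ and $\bv(\bt)$ be columns of such monomials forming bases of $V_{D-1}$ and $V_D$.

\smallskip\noindent\emph{Multiplication by the linear form.}
As $t_jV_{D-1}\subset V_D$, there are a non-zero $q\in\K[\z]$ and $a\times b$ matrices $M_j$ over $\K[\z]$ with $q\,t_j\bu(\bt)=M_j\bv(\bt)$ for $1\le j\le s$. The matrix $M=\sum_jg_jM_j$ has entries in $\K\{\z\}$. For almost all $l$,
\begin{equation}\label{eq:kernel}
M(\bbeta_l)\bv(\bt_l)=q(\bbeta_l)\bigl(\bt_l\,\g(\bbeta_l)\bigr)\bu(\bt_l)=0\,.
\end{equation}

We claim that $M$ has rank $a$. It is the matrix of the $L$-linear map
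$$
V_{D-1}\otimes_KL\longrightarrow V_D\otimes_KL
$$
given by multiplication by $q\sum_jt_j\otimes g_j$ in the ring $\Omega\otimes_KL$. This element is non-zero, since $\bt\ne0$ and the $g_j$ are linearly independent over $K$. The ring is a domain, since $K$ has characteristic zero and is algebraically closed in $L$ \cite[Chapter V, \S17]{Bou}. The map is thus injective, as claimed. Fix an $a\times a$ submatrix $M'$ with $\det M'\ne0$, and put $\omega=\ord\det M'$.

\smallskip\noindent\emph{Auxiliary function.}
Let $\delta$ be a large integer. We look for row vectors $\bP\in\K[\z]^b$ and $\bU\in\K[\z]^a$, not both zero, such that
\begin{equation}\label{eq:aux}
\deg\bP\le\delta,\qquad\deg\bU\le c\delta,\qquad\ord(\bP-\bU M)>c\delta+\omega\,.
\end{equation}
This is a homogeneous linear system over $\K$. The number of unknowns minus the number of equations is
\begin{multline*}
b\binom{\delta+N}{N}+a\binom{c\delta+N}{N}-b\binom{c\delta+\omega+N}{N}\\
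=\bigl(b-c^N(b-a)\bigr)\frac{\delta^N}{N!}+O(\delta^{N-1})\,.
\end{multline*}
By \eqref{eq:ab}, a solution exists for every large $\delta$. We fix one, with $\delta$ so large that
\begin{equation}\label{eq:delta}
c\delta>\kappa(\delta+2D)\,.
\end{equation}

We have $\bP\ne0$. Otherwise $\ord(\bU M')>c\delta+\omega$, and multiplying by the adjugate of $M'$ gives $\ord\bU>c\delta$. The bound on the degree of $\bU$ would then force $\bU=0$ as well.

\smallskip\noindent\emph{Upper and lower bounds.}
Since $\bP\ne0$ and $\bv(\bt)$ is a $K$-basis of $V_D$, the element $\bP\bv(\bt)$ of $\Omega$ is non-zero. In other words,
$$
\xi_l:=\bP(\bbeta_l)\bv(\bt_l)\in\K
$$
is non-zero for almost all $l$. By \eqref{eq:kernel}, we also have $\xi_l=(\bP-\bU M)(\bbeta_l)\,\bv(\bt_l)$ for almost all $l$. Let $l$ tend to infinity through indices with both properties.

By \eqref{eq:aux}, $\bP-\bU M=O(\Vert\z\Vert^{c\delta})$ near the origin. By \eqref{eq:liouville}, $\log\Vert\bv(\bt_l)\Vert\le\kappa D\lambda_l$. Hence
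$$
\log|\xi_l|\le(-c\delta+\kappa D)\lambda_l+O(1)\,.
$$
On the other hand, \eqref{eq:height} and \eqref{eq:liouville} give
$$
\log|\xi_l|\ge-\kappa(\delta+D)\lambda_l-O(1)\,.
$$
As $\lambda_l\to\infty$, these two bounds contradict \eqref{eq:delta}.
\end{proof}

\subsection{Algebraic elements of the solution field}\label{sec:reg}

We next check the hypothesis that $K$ is algebraically closed in $L$. For fields generated by solutions of Mahler systems, this is a theorem of Brechler \cite{Br26}; see also \cite[Lemma 4.1]{PR26} for diagonal transformations. We prove it by extending a familiar one-variable argument: the branch locus is invariant, and therefore empty.

Let $E$ be a finite extension of $\C(\z)$, and let $X\to G$ be the normalization of $G$ in $E$. Its \emph{branch locus} is the proper closed set $\Sigma\subset G$ over which this map is not \'etale. We use two classical facts.
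\begin{itemize}
\item[(Z)] $\Sigma$ is empty or of pure codimension one. This is the Zariski--Nagata theorem \cite[X.3.1]{SGA1}.
\item[(R)] If $\Sigma$ is empty, then $E$ is generated over $\C(\z)$ by roots of monomials. This is the Riemann existence theorem \cite[XII.5.1]{SGA1} for the torus $G$, whose fundamental group is $\Z^N$.
\end{itemize}

\begin{lem}\label{lem:reg}
Let $T$ be a non-degenerate $N\times N$ matrix with entries in $\N$, and let $\sigma$ be the endomorphism $g(\z)\mapsto g(T\z)$ of $\mathcal F=\Frac\C[[\z]]$. If $L\subset\mathcal F$ is a finitely generated extension of $K=\C(\z)$ with $\sigma L\subset L$, then $K$ is algebraically closed in $L$.
\end{lem}

\begin{proof}
The algebraic closure $E$ of $K$ in $L$ is finite over $K$, and $\sigma E\subset E$. Let $\bmu$ run over representatives of $\Z^N/\Z^NT$. The monomials $\z^{\bmu}$ span $K$ over $\sigma K$. They are linearly independent over $\sigma\mathcal F$, as one sees by clearing denominators and sorting exponents modulo $\Z^NT$. So the natural map
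$$
K\otimes_{\sigma K}\sigma E\longrightarrow E
$$
is injective. Both sides have dimension $[E:K]$ over $K$, hence it is an isomorphism.

The map $T:G\to G$ is finite, \'etale and surjective. The pull-back of $X\to G$ by this map is therefore normal and finite over $G$, with branch locus $T^{-1}\Sigma$. We have just seen that its ring of rational functions is $E$. So it is again the normalization of $G$ in $E$, and $T^{-1}\Sigma=\Sigma$.

By (Z), $\Sigma$ is the zero set of a squarefree element $\Delta$ of $\C[\z^{\pm1}]$. Since $T$ is \'etale, $\Delta(T\z)$ is squarefree too, and so it equals $\Delta(\z)$ up to a constant times a monomial. Hence $T$ permutes the finite set of differences of exponents of $\Delta$. By non-degeneracy, this set is $\{0\}$. Thus $\Delta$ has a single term, and $\Sigma$ is empty.

By (R), $E$ is generated by elements $g$ with $g^d=\z^{\bnu}$ for some $d\ge1$ and $\bnu\in\Z^N$. The $z_i$-adic valuation of $\mathcal F$ shows that $d$ divides each $\nu_i$. Hence $g\in K$.
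\end{proof}

\subsection{End of the proof of Theorem \ref{thm:fam}}

We may assume that $\F\ne0$. After discarding finitely many $l$, we may also assume that (B) holds for all $l$ and that the $\bbeta_l$ lie in a small polydisc on which the $\f_i$ converge. By (B) and (C), Lemmas~\ref{lem:orbit} and~\ref{lem:arith} apply to each system.

Write $A_{i,k}$ for the iterated matrices of the $i$-th system, and put $B_l(\z)=\bigotimes_iA_{i,k_{l,i}}(\z_i)^{\otimes d_i}$. This matrix is defined and invertible at $\balpha$, and
\begin{equation}\label{eq:iterate}
\F(\z)=B_l(\z)\F(T_{\bk_l}\z),\qquad\F(\balpha)=B_l(\balpha)\F(\bbeta_l)\,.
\end{equation}
Let $\g=(g_1,\ldots,g_s)^\top$ be a maximal $\Q(\z)$-linearly independent family of coordinates of $\F$. Then
$$
\g=J\F\qquad\text{and}\qquad q\F=C\g\,,
$$
for a matrix $J$ with entries in $\{0,1\}$, a matrix $C$ over $\Q[\z]$ and a non-zero $q\in\Q[\z]$.

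Let $\btau$ be as in (i). By Lemma~\ref{lem:arith}, there is a number field $\K$ over which $\balpha$, $\btau$, $q$, $C$ and all the $A_i$ and $\f_i$ are defined. Lemma~\ref{lem:reg} applies to $T=\diag(T_1,\ldots,T_r)$ and $L=\C(\z,\f_1,\ldots,\f_r)$. So an element of $\K(\z,\g)$ that is algebraic over $\K(\z)$ lies in $\C(\z)\cap\Frac\K[[\z]]$. This intersection is $\K(\z)$: for $\varphi,\psi\in\K[[\z]]$, the equation $R_1\varphi=R_2\psi$ is a linear system over $\K$ in the coefficients of the polynomials $R_1,R_2$. Thus $\g$ satisfies the hypotheses of Proposition~\ref{prop:key}.

Put $\btau_l=\btau B_l(\balpha)$ and $\bt_l=\btau_lC(\bbeta_l)\in\K^s$. By \eqref{eq:iterate},
$$
\bt_l\,\g(\bbeta_l)=q(\bbeta_l)\,\btau\F(\balpha)=0\,.
$$
The coordinates of $\bt_l$ are fixed polynomials in $\bbeta_l$ and in the entries of the $A_{i,k_{l,i}}(\balpha_i)$. So Lemma~\ref{lem:arith} and (A) give $h(\bbeta_l)+h(\bt_l)=O(\lambda_l)$. By Proposition~\ref{prop:key}, the points $\bbeta_l$ with $\bt_l\ne0$ are not Zariski dense. By (C), we can therefore fix $l$ such that
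$$
\bt_l=0\qquad\text{and}\qquad q(\bbeta_l)\ne0\,.
$$

The row vector $\bw(\z)=\btau_l-q(\z)^{-1}\btau_lC(\z)J$ satisfies $\bw\F=0$. It is defined at $\bbeta_l$, where its value is $\btau_l$. By \eqref{eq:iterate}, the row vector
$$
\bw(T_{\bk_l}\z)\,B_l(\z)^{-1}
$$
also annihilates $\F(\z)$. It is defined at $\balpha$, where its value is $\btau$. Multiplying it by a common denominator that equals $1$ at $\balpha$, we obtain $\widetilde\btau$. This proves (i).

Lifts of $\Q$-linearly independent vectors $\btau$ are linearly independent over $\Q(\z)$, because one of their maximal minors is non-zero at $\balpha$. So the coordinates of $\F(\balpha)$ have rank at least $s$. They have rank at most $s$, since $\F(\balpha)=q(\bbeta_l)^{-1}B_l(\balpha)C(\bbeta_l)\g(\bbeta_l)$. This proves (ii). \qed

\section{Proofs of Theorems \ref{thm:lifting} and \ref{thm:purity}}\label{sec:final}

\subsection{Proof of Theorem \ref{thm:lifting}}

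Take $r=1$, $\bk_l=l$ and $\lambda_l=c\rho^l$. Conditions (a), (b) and (c) give (A), (B) and (C). Write $P(\X)=\btau\X^{\otimes d}$, where $d=\deg P$, and let $\widetilde\btau$ be given by Theorem~\ref{thm:fam}(i). Then $Q(\z,\X)=\widetilde\btau(\z)\X^{\otimes d}$ has the required properties. \qed

\subsection{Proof of Theorem \ref{thm:purity}}

Put $\theta_i=1/\log\rho(T_i)$ and $\bk_l=(\lfloor l\theta_i\rfloor)_i$, so that
$$
e^l/\rho(T_i)\le\rho(T_i)^{k_{l,i}}\le e^l\,.
$$
By (a) and (b), Conditions (A) and (B) hold with $\lambda_l=c'e^l$ for some $c'>0$. Condition (C) is Theorem~\ref{thm:van}. Thus Theorem~\ref{thm:fam} applies to the whole family, as well as to each system alone.

Adjoin the constant function $1$ to each $\f_i$, replacing $A_i$ by $\diag(1,A_i)$. The points $\balpha_i$ remain regular. Fix $d\ge1$, and let $W_i\subset\C$ be the $\Q$-span of the monomials of degree at most $d$ in $\f_i(\balpha_i)$. By Theorem~\ref{thm:fam}(ii), $\dim W_i$ equals the rank $s_i$ over $\Q(\z_i)$ of the coordinates of $\f_i^{\otimes d}$.

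Choose a basis $(g_{i,j})_{j\le s_i}$ among these coordinates. For each $i$, the series $\z_i^{\bmu}g_{i,j}(\z_i)$, with $\bmu\in\N^{n_i}$ and $j\le s_i$, are linearly independent over $\Q$. The sets of variables being disjoint, the map $\bigotimes_i\Q[[\z_i]]\to\Q[[\z]]$ is injective. So the $s_1\cdots s_r$ products $g_{1,j_1}\cdots g_{r,j_r}$ are linearly independent over $\Q(\z)$. By Theorem~\ref{thm:fam}(ii) with $d_1=\cdots=d_r=d$, the image of the multiplication map
$$
W_1\otimes_{\Q}\cdots\otimes_{\Q}W_r\longrightarrow\C
$$
has dimension $s_1\cdots s_r$. This map is therefore injective. Since $d$ is arbitrary, the evaluation map
$$
\Q[\X]\Big/\sum_{i=1}^r\Alg_{\Q}(\mathcal E_i\mid\mathcal E)\;\simeq\;\Q[\mathcal E_1]\otimes_{\Q}\cdots\otimes_{\Q}\Q[\mathcal E_r]\longrightarrow\C
$$
is injective too, where $\X$ denotes the indeterminates attached to $\mathcal E$. This is the assertion of the theorem. \qed

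\end{document}
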